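# The Decidability Frontier for C/C++ Programs without Write-Write Races

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study safety verification of finite-state concurrent programs under RC11, the repaired formal model of C/C++ concurrency. The problem is undecidable even when all accesses are release/acquire, but for such programs it is known to become decidable in the absence of write-write races. That result does not cover programs that also use relaxed accesses, release and acquire fences, or sequentially consistent (SC) accesses.

We determine exactly how far decidability extends. We show that (1) reachability is decidable for programs without write-write races that avoid at least one of SC loads, SC writes and SC fences, with every other feature of RC11 allowed; (2) under the same restriction, freedom from write-write races is itself decidable; and (3) when the three kinds of SC operations are combined, reachability is undecidable, even with three threads and a single writer per location.

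## 1. Introduction

Concurrent C and C++ programs attach a *mode* to each memory operation. Relaxed accesses are cheap and order almost nothing. Release and acquire operations support message passing. Sequentially consistent (SC) operations take part in one global order. Efficient code mixes these modes, and the RC11 model [LVK+17] specifies which executions can result.

A load may return an arbitrarily old value, so even a finite-state program has an infinite state space. In fact, reachability is undecidable already in the release/acquire fragment [AAAK19, CP26a]. These proofs depend on *write-write races*, that is, on unsynchronized writes to one location. Lahav and Boker [LB20, LB22] showed that reachability is decidable for release/acquire programs without such races.

This hypothesis holds whenever each location either has one writer or is modified only by atomic read-modify-writes (RMWs). However, algorithms of this kind often lie outside the release/acquire fragment. For instance, the C11 work-stealing deque of [LPCZ13] uses relaxed accesses, a release fence, SC fences and SC RMWs. To our knowledge, it has remained open whether the absence of write-write races gives decidability for the rest of RC11.

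In this paper we settle that question. First, reachability is decidable if the program avoids at least one of SC loads, SC writes and SC fences. Non-atomic and relaxed accesses, release sequences, RMWs and the weaker fences are all allowed. Second, the algorithm works for a larger class, which we call *ordered* programs. It also decides membership in that class, and detects data races in its members. Finally, the restriction on SC operations cannot be removed. With all three kinds, the SC axiom can force a reader to see every value of a writer that never hears back from it. This gives undecidability for single-writer programs.

The algorithm rests on a shortening argument. We cut an execution in two and look at the reads after the cut that take their values from before it. The constraints between these reads unfold into a finite tree. If the tree of a later cut embeds in the tree of an earlier cut, everything between the two cuts can be deleted. Kruskal's theorem then bounds the length of a shortest witness. The main difficulty is that the SC order of RC11 may run against causal order, so the constraints can be circular. We prove that each of the three restrictions rules this out.

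**Related Work.** Reachability is decidable under TSO and PSO [ABBM10], under the promise-free relaxed fragment of the promising semantics [AAG+21], and under the strong, weak and localized variants of release/acquire [LB20, LB22, SL24]. It is undecidable for relaxed accesses when causal cycles are allowed [CSAP26]. RC11 forbids such cycles, and our reduction uses neither them nor write-write races.

Robustness asks whether a program has only SC behaviours. It is decidable for a C11-style model [ML21] and for full RC11 [CSAP26]. The algorithm of [CP26b] either verifies a program or reports that it is not reads-from robust. Our results also apply to programs that are not robust in either sense.

The closest work is that of Lahav and Boker. For release/acquire programs, part (1) of Theorem 5.1 below is their theorem on strong release/acquire. The technique of describing a memory by what later loads may return, and comparing such descriptions by an embedding, appears in the load buffers of [AABN18] and in the thread potentials of [LB20]. We write memory models as regular expressions, as in [KLV23]. Choosing the latest admissible source for a read is the standard argument for max-closed constraints [JC95]. Testing equality of two words by two lossy transmissions goes back, for weak memory, to [ABBM10].

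## 2. Preliminaries

For relations $X$ and $Y$, we write $X;Y$ for their composition, which binds more tightly than union. The reflexive, transitive and reflexive-transitive closures are $X^?$, $X^+$ and $X^*$. The identity on a set $B$ is $[B]$. A *subword* of a word is obtained by deleting letters.

Trees are finite, ordered and labelled. For $t=f(t_1,\dots,t_m)$ and $t'=f'(t'_1,\dots,t'_n)$, define:

- $t\trianglelefteq_0 t'$ if $f=f'$ and there are $j_1<\dots<j_m$ with $t_k\trianglelefteq t'_{j_k}$ for all $k$;
- $t\trianglelefteq t'$ if $t\trianglelefteq_0 t''$ for some subtree $t''$ of $t'$, possibly $t'$ itself.

The relation $\trianglelefteq$ is transitive. *Kruskal's theorem* [Kru60] states that every infinite sequence $t_1,t_2,\dots$ of trees over a finite set of labels has indices $i<j$ with $t_i\trianglelefteq t_j$.

## 3. Concurrent Programs

This section defines programs and their RC11 semantics, and states the main result.

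### 3.1. Syntax

A program uses finitely many locations and finitely many values, including $0$. The modes are ordered by $\mathsf{na}\sqsubset\mathsf{rlx}\sqsubset\mathsf{acq},\mathsf{rel}\sqsubset\mathsf{acqrel}\sqsubset\mathsf{sc}$. There are four kinds of *instructions*:

1. a *load* $\mathtt R^o(x,v)$, with $o\in\{\mathsf{na},\mathsf{rlx},\mathsf{acq},\mathsf{sc}\}$;
2. a *store* $\mathtt W^o(x,v)$, with $o\in\{\mathsf{na},\mathsf{rlx},\mathsf{rel},\mathsf{sc}\}$;
3. a *fence* $\mathtt F^o$, with $o\in\{\mathsf{acq},\mathsf{rel},\mathsf{acqrel},\mathsf{sc}\}$;
4. an *RMW*, which consists of a *read half* $\mathtt R^o(x,v)$ and a *write half* $\mathtt W^{o'}(x,v')$. Neither mode is $\mathsf{na}$, and both or neither are $\mathsf{sc}$.

A failed compare-and-swap is a load. A *program* is a finite tuple of *threads*, each a finite automaton over instructions, with silent transitions allowed. A *global state* is a tuple of states of the threads.

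### 3.2. RC11 Semantics

**Executions.** An execution chooses a finite path from the initial state of each thread. It has one *event* for each load, store, fence and RMW half on these paths, and an initial write $\mathtt W^{\mathsf{na}}(x,0)$ for each location. It carries four relations:

- $\mathsf{sb}$ totally orders the events of each thread, and puts the initial writes before all thread events;
- $\mathsf{rmw}$ relates the read half of each RMW to its write half;
- $\mathsf{rf}$ relates to each read exactly one write of the same location and value, its *source*;
- $\mathsf{mo}$ totally orders the writes of each location, with the initial write first.

We write $\mathtt E,\mathtt R,\mathtt W,\mathtt F$ for the sets of events, reads, writes and fences. Superscripts restrict the mode, and $\mathtt A=\mathtt R^{\mathsf{sc}}\cup\mathtt W^{\mathsf{sc}}$. The relation $X|_{\mathsf{loc}}$ restricts $X$ to pairs of accesses to the same location, and $\mathsf{sb}_{\ne}=\mathsf{sb}\setminus\mathsf{sb}|_{\mathsf{loc}}$.

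**Consistency.** The following are the relations of [LVK+17], with names for some subexpressions.

$$
\begin{aligned}
&\mathsf{rb}=\mathsf{rf}^{-1};\mathsf{mo},\qquad D=\mathsf{mo}\cup\mathsf{rb},\qquad \mathsf{eco}=\mathsf{rf}\cup D;\mathsf{rf}^?,\\
&\mathsf{rs}=[\mathtt W];(\mathsf{sb}|_{\mathsf{loc}})^?;[\mathtt W^{\sqsupseteq\mathsf{rlx}}];(\mathsf{rf};\mathsf{rmw})^*,\\
&\mathsf{sw}=[\mathtt E^{\sqsupseteq\mathsf{rel}}];([\mathtt F];\mathsf{sb})^?;\mathsf{rs};\mathsf{rf};[\mathtt R^{\sqsupseteq\mathsf{rlx}}];(\mathsf{sb};[\mathtt F])^?;[\mathtt E^{\sqsupseteq\mathsf{acq}}],\\
&\mathsf{hb}=(\mathsf{sb}\cup\mathsf{sw})^+,\qquad L=\mathsf{hb}|_{\mathsf{loc}},\qquad N=\mathsf{sb}_{\ne}\cup\mathsf{sb}_{\ne};\mathsf{hb};\mathsf{sb}_{\ne},\\
&\mathsf{pre}=[\mathtt A]\cup[\mathtt F^{\mathsf{sc}}];\mathsf{hb}^?,\qquad \mathsf{post}=[\mathtt A]\cup\mathsf{hb}^?;[\mathtt F^{\mathsf{sc}}],\\
&\mathsf{psc}_F=[\mathtt F^{\mathsf{sc}}];(\mathsf{hb}\cup\mathsf{hb};\mathsf{eco};\mathsf{hb});[\mathtt F^{\mathsf{sc}}],\\
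&\mathsf{psc}=\mathsf{pre};(N\cup L\cup D);\mathsf{post}\ \cup\ \mathsf{psc}_F .
\end{aligned}
$$

Note that $\mathsf{eco}=(\mathsf{rf}\cup D)^+$ and $\mathsf{sb}\subseteq N\cup L$. An execution is *consistent* if it satisfies four axioms:

- *Coherence:* $\mathsf{hb};\mathsf{eco}^?$ is irreflexive.
- *Atomicity:* $\mathsf{rmw}\cap(\mathsf{rb};\mathsf{mo})=\emptyset$.
- *SC:* $\mathsf{psc}$ is acyclic.
- *No-thin-air:* $\mathsf{sb}\cup\mathsf{rf}$ is acyclic.

We often use two consequences of coherence. Writes to one location that are ordered by $\mathsf{hb}$ are ordered in the same way by $\mathsf{mo}$. Successive reads of one location by one thread have sources that are nondecreasing in $\mathsf{mo}$.

**The Reachability Problem.** Given a program and a global state, we ask whether the paths of some consistent execution end in that state.

### 3.3. Races and Ordered Programs

Consider two distinct accesses to the same location that are not ordered by $\mathsf{hb}$. They form a *data race* if at least one is a write and at least one has mode $\mathsf{na}$. They form a *write-write race* if both are writes and at most one belongs to an RMW. A program is *ww-race-free* if none of its consistent executions has a write-write race.

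An execution is *ordered* if $\mathsf{sb}\cup\mathsf{rf}\cup\mathsf{mo}$ is acyclic. A program is *ordered* if all its consistent executions are.

**Example 3.1.** Let all accesses be relaxed. The program with threads $\mathtt W(x,1)\,\mathtt R(y,0)$ and $\mathtt W(y,1)\,\mathtt R(x,0)$ is ordered. Both threads can finish, although no interleaving allows this. The program with threads $\mathtt W(x,1)\,\mathtt W(y,2)$ and $\mathtt W(y,1)\,\mathtt W(x,2)$ is not ordered, since the second write of each thread may be $\mathsf{mo}$-before the first write of the other. △

**Lemma 3.2.** *Every ww-race-free program is ordered.*

*Proof.* In a consistent execution, let $w'$ be the immediate $\mathsf{mo}$-successor of $w$. If $w'$ belongs to an RMW, coherence and atomicity force its read half to read from $w$. Otherwise $w$ and $w'$ are ordered by $\mathsf{hb}$, and coherence gives $w\mathrel{\mathsf{hb}}w'$. Hence $\mathsf{mo}\subseteq(\mathsf{sb}\cup\mathsf{rf})^+$, which is irreflexive. ∎

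A program is *SC-restricted* if at least one of the following holds:

- **(a)** it has no SC fence;
- **(b)** it has no SC load (SC RMWs are allowed);
- **(c)** it has no SC store and no SC RMW.

**Theorem 3.3 (Decidability frontier).** *Let $S\subseteq\{\text{load},\text{store},\text{RMW},\text{fence}\}$. Consider the ww-race-free programs that use mode $\mathsf{sc}$ only on instructions of the kinds in $S$. Their reachability problem is undecidable if $S$ contains load, fence, and at least one of store and RMW. Otherwise it is decidable. The same holds for ordered programs.*

*Proof.* The decidable cases are SC-restricted, so they follow from Lemma 3.2 and Theorem 5.1(1). The others follow from Theorem 6.1, since single-writer programs are ww-race-free. ∎

## 4. The Emptiness Problem for Monitors

We first prove a decidability result that does not mention RC11. Section 5 instantiates it.

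### 4.1. Traces and Monitors

Fix a finite alphabet $\Sigma$, a set $\Sigma_R\subseteq\Sigma$ of *reading* letters, and a compatibility relation ${\triangleright}\subseteq\Sigma\times\Sigma_R$. A *trace* $\tau$ is a nonempty word $a_1\cdots a_n$ with a function $\mathit{src}$. Its *reads* are the positions with reading letters. Each read $r$ has a source $\mathit{src}(r)<r$ with $a_{\mathit{src}(r)}\triangleright a_r$.

A *move* is a *test* $[B]=\{(i,i):a_i\in B\}$ with $B\subseteq\Sigma$, or one of the relations

$$
\mathsf{next}=\{(i,i+1)\},\qquad \mathsf{rf}=\{(\mathit{src}(r),r)\},\qquad \mathsf{back}=\{(r,i):\mathit{src}(r)<i\le r\}.
$$

A *monitor* $M$ has finitely many states, and transitions labelled by moves. Some transitions are *flagged*. The graph $M(\tau)$ has a node $(i,p)$ for each position $i$ and state $p$. A transition from $p$ to $q$ gives an edge from $(i,p)$ to $(j,q)$ whenever its move contains $(i,j)$. The trace is *valid* if no cycle of $M(\tau)$ uses a flagged transition.

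**Cuts and links.** A *cut* is a number $c$ with $0\le c<n$. Positions up to $c$ form its *past*, and the others form its *future*. Relative to a cut, we use the following notions.

- An *open read* is a future read whose source is in the past.
- An *anchor* is a future position whose letter does not occur earlier in the future. In particular, $c+1$ is an anchor.
- A *link* from an open read $r$ to an open read $r'$ is a possibly empty path from $(r,p)$ to $(r',q)$ that visits only future positions that are not anchors. Here $p$ must be the target of an $\mathsf{rf}$ transition, and $q$ the origin of a $\mathsf{back}$ transition. The *type* of the link consists of $p$, $q$, and a bit saying whether it uses a flagged transition.
- The *link graph* has the open reads as vertices. For $r\ne r'$, it has an edge from $r$ to $r'$ if there is a link from $r$ to $r'$, or if $r<r'$ and $a_r=a_{r'}$.

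A trace is *progressive* if:

- **(P1)** reads $r<r'$ with the same letter satisfy $\mathit{src}(r)\le\mathit{src}(r')$, and
- **(P2)** the link graph of every cut is acyclic.

### 4.2. Decidability of Emptiness

**Theorem 4.1 (Emptiness for progressive traces).** *Suppose we are given $\Sigma$, $\Sigma_R$, $\triangleright$, a monitor and a regular language $\mathcal L$, such that every valid trace with word in $\mathcal L$ is progressive. Then we can decide whether a valid trace with word in $\mathcal L$ exists.*

*Proof.* Fix a deterministic automaton for $\mathcal L$. The argument has three steps.

1. We attach to each cut $c$ of a progressive trace a tree $T_c$ over a fixed finite set of labels.
2. We show that a witness can be shortened if $T_d\trianglelefteq T_c$ for two cuts $c<d$ (Lemma 4.2).
3. We compute a length $B$ from which on such cuts always exist (Lemma 4.3).

It then suffices to examine the finitely many traces of length less than $B$. ∎

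**The tree of a cut.** An *anchor node* is a node $(i,p)$ where $i$ is an anchor. We name it by $(a_i,p)$. For future nodes $u$ and $v$, write $u\to_0v$ if a possibly empty path inside the future leads from $u$ to $v$. Write $u\to_1v$ if some such path uses a flagged transition.

The *profile* of $c$ records:

- the state of the automaton for $\mathcal L$ after $c$ letters;
- the letter $a_{c+1}$ and the set of letters in the future;
- the relations $\to_0$ and $\to_1$ between named anchor nodes.

The *colour* of an open read $r$ records:

- the letter $a_r$;
- which of the statements $(r,p)\to_\mu u$ and $u\to_\mu(r,p)$ hold, for states $p$, named anchor nodes $u$ and $\mu\in\{0,1\}$;
- the types of the links from $r$ to itself.

There are finitely many profiles and colours. We treat profiles, colours and a symbol $\bullet$ as distinct labels.

The tree $T_c(r)$ of an open read $r$ has the colour of $r$ at its root. The root has one child for every pair $(\alpha,a)$ of a link type and a letter, in a fixed order. This child is labelled $\bullet$ and is called the $(\alpha,a)$-*slot*. Its children are the trees $T_c(s)$, in order of position, for all $s\ne r$ with letter $a$ and a link of type $\alpha$ from $r$ to $s$. By (P2), this recursion terminates.

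Finally, $T_c$ has the profile at its root. Its children are the trees $T_c(r)$ of all open reads, in order of position.

**Lemma 4.2 (Shortening).** *Let $\tau$ be valid and progressive, with word $a_1\cdots a_n\in\mathcal L$. If $c<d$ and $T_d\trianglelefteq T_c$, then $a_1\cdots a_c\,a_{d+1}\cdots a_n$ belongs to $\mathcal L$ and is the word of a valid trace.*

*Proof.* See Appendix A. ∎

**Lemma 4.3 (Computable bound).** *We can compute $B$ such that every progressive trace of length at least $B$ has cuts $c<d$ with $T_d\trianglelefteq T_c$.*

*Proof.* An *abstract future* consists of a state of the automaton for $\mathcal L$, a nonempty word, and a partial source function on that word. Reads without a source are regarded as open. Deleting the first position gives another abstract future: advance the state, and make the reads from that position open.

Every cut of a trace gives an abstract future. This determines all edges between future nodes, because $\mathsf{back}$ leads from an open read to every future position up to the read itself. It therefore determines the link graph and, if that graph is acyclic, the tree.

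Call an abstract future *bad* if all its nonempty suffixes, including itself, have acyclic link graphs, and the tree of a shorter suffix never embeds in the tree of a longer one. Suffixes of bad futures are bad. So the bad futures form a finitely branching forest with finitely many roots, in which the parent is obtained by deleting the first position.

An infinite branch would contradict Kruskal's theorem. By König's lemma, the forest is finite. Badness is decidable, so enumeration finds a length $B$ at which no future is bad. In a progressive trace of length at least $B$, all link graphs are acyclic and the last $B$ positions do not form a bad future. This gives the two cuts. ∎

## 5. The Reachability Problem for SC-Restricted Programs

**Theorem 5.1 (Decidable cases).** *The following questions about an SC-restricted program are decidable.*

1. *Does an ordered consistent execution reach a given global state?*
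2. *Does an ordered consistent execution contain a data race? Does one contain a write-write race?*
3. *Is the program ordered?*
4. *Is the program ww-race-free?*

*Proof.* We apply Theorem 4.1 in four steps.

1. We represent the relevant executions by traces (Lemma 5.2).
2. We construct a monitor that checks consistency (Lemma 5.3).
3. We show that its valid traces are progressive (Lemma 5.4). Only this step needs the SC restriction.
4. We express each question through finitely many instances of emptiness (Section 5.3). ∎

### 5.1. Executions as Traces

A letter records the label of an event, its thread or the fact that it is initial, and whether it is an RMW half. Letters may carry finitely many extra *tags*. A write letter is compatible with the read letters of the same location and value. There are also two end markers $\vdash$ and $\dashv$. The marker $\dashv$ is a reading letter, compatible only with $\vdash$.

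A *program word* consists of $\vdash$, the initial writes, an interleaving of paths of the threads, and $\dashv$. The halves of each RMW are adjacent. If the last instruction contains a write, its events may be tagged *late*. In that case exactly one earlier, non-initial write to the same location is tagged *succ*. Otherwise neither tag occurs. Program words form a regular language.

A trace over a program word represents the following execution. The relation $\mathsf{rf}$ is given by $\mathit{src}$. The relation $\mathsf{mo}$ follows the order of positions, except that a late write is placed immediately before the write tagged *succ*. A late write has no outgoing $\mathsf{sb}$ or $\mathsf{rf}$ edge.

**Lemma 5.2 (Representation).** *The ordered executions are exactly those represented without a late instruction. If a program is not ordered, then one of its consistent, unordered executions is represented with a late instruction.*

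*Proof.* Without a late instruction, $\mathsf{sb}$, $\mathsf{rf}$ and $\mathsf{mo}$ all point forward. Conversely, sort an ordered execution topologically, with the initial writes first. Every edge leaving the read half of an RMW goes to its write half or to an $\mathsf{sb}$-later event. We can therefore move the read half directly in front of the write half.

For the second claim, take a consistent, unordered execution with the fewest events. Sort $\mathsf{sb}\cup\mathsf{rf}$ in the same way, and remove the last instruction. All derived relations shrink, so the remaining execution is consistent. By minimality it is ordered. Some edge must thus leave the removed instruction, which means that it contains a write that is not $\mathsf{mo}$-last. Represent the remaining execution, append the instruction as late, and tag the immediate $\mathsf{mo}$-successor of its write. ∎

### 5.2. A Monitor for RC11

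We express the relations of the execution by regular expressions over moves. Let $\mathtt R_x$ be the reads of $x$, and $\mathtt W^\circ_x$ the writes to $x$ that are not late. Let $t$ range over threads.

$$
\begin{aligned}
\mathsf{any}&=\mathsf{next}^*;[\dashv];\mathsf{back}, &
\mathsf{rmw}&=[\text{read half}];\mathsf{next},\\
\mathsf{sb}&=\textstyle\bigcup_t[t\text{ or initial}];\mathsf{next}^+;[t], &
J&=[\text{succ}];\mathsf{any};[\text{late write}],\\
\mathsf{mo}_0&=\textstyle\bigcup_x[\mathtt W^\circ_x];\mathsf{next}^+;[\mathtt W^\circ_x], &
\mathsf{rb}_0&=\textstyle\bigcup_x[\mathtt R_x];\mathsf{back};\mathsf{next}^*;[\mathtt W^\circ_x],\\
\mathsf{mo}&=\mathsf{mo}_0;J^?\cup[\text{late write}];\mathsf{any};[\text{succ}];\mathsf{mo}_0^?, &
\mathsf{rb}&=\mathsf{rb}_0;J^?.
\end{aligned}
$$

The expression $\mathsf{any}$ relates every position to every position except the first. Restrictions to equal or different locations are finite unions with tests at both ends. The remaining relations are expanded exactly as written in Section 3.2.

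For an expression $X$, let $M_X$ be its standard Thompson automaton, with silent transitions read as the test $[\Sigma]$. Add one flagged silent transition from the final state to the initial state. A trace is valid for $M_X$ exactly when $X$ is acyclic.

We use the following expressions, where $\mathtt W_x$ denotes all writes to $x$ and $\mathtt U_x$ denotes the read halves on $x$ that are not late.

$$
\begin{aligned}
C_x&=[\mathtt W_x];\mathsf{rf}^?;\mathsf{hb};[\mathtt R_x\cup\mathtt W_x];D,\\
K&=\mathsf{pre};(N\cup D);\mathsf{post}\ \cup\ \mathsf{pre};L;\mathsf{hb}^?;[\mathtt F^{\mathsf{sc}}]\ \cup\ \mathsf{pre};L;[\mathtt A];N;\mathsf{post}\ \cup\ \mathsf{psc}_F,\\
\mathit{At}&=\textstyle\bigcup_x[\mathtt U_x];\mathsf{back};[\mathtt W^\circ_x]\ \cup\ \mathsf{rmw};[\text{succ}]\ \cup\ [\text{late read}];\mathsf{rb}_0;\mathsf{mo}_0;[\text{succ}].
\end{aligned}
$$

If the program has no SC fence, we delete from $K$ every alternative that contains $[\mathtt F^{\mathsf{sc}}]$, including those within $\mathsf{pre}$ and $\mathsf{post}$. This does not change the relation denoted. Let $M$ be the disjoint union of the monitors for all $C_x$, for $K$, and for $\mathit{At};\mathsf{any}$.

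**Lemma 5.3 (Correctness of the monitor).** *A trace over a program word is valid for $M$ if and only if it represents a consistent execution.*

*Proof.* No-thin-air always holds, since $\mathsf{sb}$ and $\mathsf{rf}$ point forward.

*Coherence.* The relations $\mathsf{hb}$ and $\mathsf{hb};\mathsf{rf}$ point forward. So coherence holds exactly when every $C_x$ is irreflexive. We have $C_x;\mathsf{mo}\subseteq C_x$, and $\mathsf{mo}$ is total on $\mathtt W_x$. An irreflexive $C_x$ is therefore contained in $\mathsf{mo}$, and hence acyclic.

*SC.* Assume coherence. Since $K\subseteq\mathsf{psc}^+$, it suffices to turn a $\mathsf{psc}$-cycle into a $K$-cycle. We have $L;L\subseteq L$. We also have $L;D\subseteq D$. Indeed, suppose $e\mathrel Lb\mathrel Dw$ but not $e\mathrel Dw$. Totality of $\mathsf{mo}$ gives $w\mathrel{\mathsf{eco}^?}e$, so $b\mathrel{\mathsf{eco}}e$, contrary to coherence.

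Take a shortest $\mathsf{psc}$-cycle. Call a step *local* if it lies in $\mathsf{pre};L;[\mathtt A]$. All other steps lie in $K$. A local step lies in $\mathsf{hb}$, so it is not the whole cycle. The step after it starts at an access, and so lies in $(N\cup L\cup D);\mathsf{post}$. It cannot lie in $(L\cup D);\mathsf{post}$, because the two inclusions above would shorten the cycle. Thus it lies in $N;\mathsf{post}$ and is not local. Merging each local step with its successor gives a $K$-cycle.

*Atomicity.* The relation $\mathit{At};\mathsf{any}$ is acyclic exactly when $\mathit{At}$ is empty. An RMW that is not late violates atomicity exactly when a write to its location lies between its source and its read half, or its write half is tagged *succ*. A late RMW violates atomicity exactly when such a write lies between its source and the write tagged *succ*. These are the three parts of $\mathit{At}$. ∎

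**Lemma 5.4 (Progressiveness).** *For an SC-restricted program, every trace over a program word that is valid for $M$ is progressive.*

*Proof.* See Appendix B. ∎

### 5.3. From Verification to Emptiness

**Reachability.** Take the program words that have no late instruction and whose paths can end in the given global state.

**Races.** Take the program words with no late instruction in which exactly one event has tag $1$ and exactly one other event has tag $2$. Require their letters to be as in the definition of the race. Add to $M$ the monitor for

$$([1];\mathsf{hb};[2]\cup[2];\mathsf{hb};[1]);\mathsf{any}.$$

It checks that the two events are not ordered by $\mathsf{hb}$. Its only $\mathsf{back}$ move follows the test $[\dashv]$, and $\dashv$ is an anchor of every cut. So it adds no links, and Lemma 5.4 still applies.

**Orderedness.** A shortest cycle of $\mathsf{sb}\cup\mathsf{rf}\cup\mathsf{mo}$ contains no initial write. It has at most two events per thread, since otherwise an $\mathsf{sb}$ edge would shorten it. Enumerate its length $k$ and the relation used by each edge. Take the program words, with or without a late instruction, in which $k$ events carry the tags $1,\dots,k$.

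An $\mathsf{sb}$ or $\mathsf{mo}$ edge between two tagged events is a regular condition on the word. To require an $\mathsf{rf}$ edge from tag $i$ to tag $j$, let $j$ tag a read, and make it compatible only with writes tagged $i$. By Lemmas 5.2 and 5.3, the program is unordered exactly when one of these instances has a valid trace.

**Freedom from write-write races.** By Lemma 3.2, a program is ww-race-free exactly when it is ordered and no ordered consistent execution has a write-write race.

## 6. The Reachability Problem with All SC Operations

**Theorem 6.1 (Undecidable cases).** *Reachability is undecidable for programs with three threads, one writing thread per location, no RMWs, and only the modes $\mathsf{rlx}$ and $\mathsf{sc}$. It remains undecidable if SC RMWs are used in place of SC stores.*

*Proof.* We reduce from Post's correspondence problem [Pos46]. An instance is a finite family of pairs $(u_k,v_k)$ of nonempty words. It is undecidable whether some nonempty sequence $k_1,\dots,k_n$ satisfies $u_{k_1}\cdots u_{k_n}=v_{k_1}\cdots v_{k_n}$.

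1. We construct a program in which a sender transmits a sequence of indices to a receiver (Section 6.1).
2. We show that no index is lost (Lemma 6.2), and that the threads can finish only if the sequence is a solution (Lemma 6.3).
3. We show that every solution yields a consistent execution in which the threads finish (Lemma 6.4). ∎

### 6.1. The Program

Let $\hat u$ be the word obtained from $u$ by inserting a new symbol $\#$ after each letter. Letters, $\#$, pairs $(k,b)$ and a symbol $\mathit{end}$ are distinct nonzero values. The locations are $x,y,z,s_1,s_2,t_1,t_2$. Names before colons denote events, and $w_0,y_0,z_0$ denote the initial writes to $x,y,z$.

**Sender.** For $i=1,\dots,n$, where $n\ge1$, it chooses an index $k_i$ and executes:

- $w_i:\mathtt W^{\mathsf{sc}}(x,(k_i,i\bmod2))$, and then $f_i:\mathtt F^{\mathsf{sc}}$;
- relaxed stores of $\hat u_{k_i}$ to $s_1$ and of $\hat v_{k_i}$ to $s_2$, symbol by symbol.

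It finishes with $w_{n+1}:\mathtt W^{\mathsf{sc}}(x,\mathit{end})$.

**Receiver.** It starts with $y_1:\mathtt W^{\mathsf{sc}}(y,1)$ and $r_0:\mathtt R^{\mathsf{sc}}(x,0)$. In round $i=1,\dots,m+1$ it executes:

- $y_{i+1}:\mathtt W^{\mathsf{sc}}(y,(i+1)\bmod5)$;
- $r_i:\mathtt R^{\mathsf{sc}}(x,(k'_i,i\bmod2))$ for some index $k'_i$ if $i\le m$, and $r_i:\mathtt R^{\mathsf{sc}}(x,\mathit{end})$ if $i=m+1$;
- $e_i:\mathtt R^{\mathsf{rlx}}(z,(i-1)\bmod5)$;
- if $i\le m$, relaxed loads of $\hat v_{k'_i}$ from $t_1$ and of $\hat u_{k'_i}$ from $t_2$, symbol by symbol.

It finishes with $e_{m+2}:\mathtt R^{\mathsf{rlx}}(z,(m+1)\bmod5)$.

**Helper.** In a *copying phase*, it repeatedly chooses $j\in\{1,2\}$, loads a nonzero value from $s_j$ and stores it to $t_j$. These accesses are relaxed. Then, for $i=1,\dots,\ell$, it executes

$$z_i:\mathtt W^{\mathsf{sc}}(z,i\bmod5),\qquad d_i:\mathtt R^{\mathsf{sc}}(y,(i-1)\bmod5),$$

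and finishes.

Each thread leaves its loops nondeterministically and stores $i$ only modulo $10$, so it is finite-state. The target is the global state in which all three threads have finished. In the *RMW variant*, each SC store is replaced by an SC RMW that expects the previous value of its location.

### 6.2. Correctness

The next two lemmas concern a consistent execution that reaches the target. Their proofs apply to both variants. By coherence, $\mathsf{mo}$ agrees with $\mathsf{sb}$ on each location.

**Lemma 6.2 (No index is lost).** *We have $m=n$, and $k'_i=k_i$ for all $i$.*

*Proof.* Let $e_i$ read from $z_{a(i)}$, and $d_i$ from $y_{b(i)}$. In each of these two sequences of reads, consecutive values differ. So $a$ and $b$ are strictly increasing. Hence $a(i)$ and $b(i)$ are at least $i-1$, and they are congruent to $i-1$ modulo $5$. The read $e_{m+2}$ shows that $\ell\ge m+1$.

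Suppose $a(i)\ge i+4$. Then $d_{i+3}\mathrel{\mathsf{sb}}z_{a(i)}\mathrel{\mathsf{rf}}e_i$. But $d_{i+3}$ reads from some $y_j$ with $j\ge i+2$, and this write is $\mathsf{sb}$-after $e_i$. This contradicts no-thin-air.

Suppose $b(i)\ge i+4$. Then $e_{i+2}\mathrel{\mathsf{sb}}y_{b(i)}\mathrel{\mathsf{rf}}d_i$. But $e_{i+2}$ reads from some $z_j$ with $j\ge i+1$, which is $\mathsf{sb}$-after $d_i$. This is again impossible.

Thus $a(i)=b(i)=i-1$. For $1\le i\le m+1$ we obtain

$$e_i\mathrel{\mathsf{rb}}z_i\mathrel{\mathsf{sb}}d_i\mathrel{\mathsf{rb}}y_i\mathrel{\mathsf{sb}}r_{i-1}.$$

Now let $r_i$ read from $w_{g(i)}$. The values force $g(0)=0$ and $g(m+1)=n+1$, and they make $g$ strictly increasing. Suppose that $j=g(i-1)+1$ is smaller than $g(i)$. Then $f_j\mathrel{\mathsf{sb}}w_{g(i)}\mathrel{\mathsf{sw}}r_i\mathrel{\mathsf{sb}}e_i$, and so

$$r_{i-1}\xrightarrow{\mathsf{rb}}w_j\xrightarrow{\mathsf{sb}}f_j\xrightarrow{\mathsf{hb};\mathsf{rb}}z_i\xrightarrow{\mathsf{sb}}d_i\xrightarrow{\mathsf{rb}}y_i\xrightarrow{\mathsf{sb}}r_{i-1}$$

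is a $\mathsf{psc}$-cycle. Therefore $g(i)=i$ for all $i$. ∎

**Lemma 6.3 (Soundness).** *The sequence $k_1,\dots,k_n$ is a solution.*

*Proof.* Put $U=\hat u_{k_1}\cdots\hat u_{k_n}$ and $V=\hat v_{k_1}\cdots\hat v_{k_n}$. The sender writes $U$ to $s_1$. By Lemma 6.2, the receiver reads $V$ from $t_1$.

Map each read of $t_1$ to the write to $s_1$ of which its source is a copy. This map preserves values, and by coherence it is nondecreasing. Adjacent symbols of $V$ differ, so it is strictly increasing. Hence $V$ is a subword of $U$. The locations $s_2$ and $t_2$ show in the same way that $U$ is a subword of $V$. So $U=V$. ∎

**Lemma 6.4 (Completeness).** *If the instance has a solution, then in both variants a consistent execution reaches the target.*

*Proof.* See Appendix C. ∎

## 7. Conclusion

For RC11 programs without write-write races, decidability of safety depends on which kinds of SC operations are allowed. Any two of SC loads, SC writes and SC fences can be combined with the rest of the model. All three together can implement a channel without losses, even with a single writer per location.

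Our bound comes from Kruskal's theorem, and we have not determined the exact complexity of the decidable cases. It would also be useful to know which other language and hardware models admit monitors whose valid traces are progressive.

## Appendix A. Proof of Lemma 4.2

Profiles label only the roots of the trees, so $c$ and $d$ have the same profile. In particular, the shortened word is in $\mathcal L$.

**Choosing new sources.** For a read $r$ that is open at $d$, let $S(r)$ be the set of reads $r'$ that are open at $c$ and satisfy $T_d(r)\trianglelefteq_0T_c(r')$. This set is nonempty. Indeed, $T_d(r)\trianglelefteq T_c$, and every subtree of $T_c$ with a colour at its root has the form $T_c(r')$. Choose $g(r)\in S(r)$ with the largest source. The colour of $g(r)$ at $c$ equals the colour of $r$ at $d$.

*Claim.* Suppose there is a link of type $\alpha$ from $r$ to $s$ at $d$. Then at $c$ there is a link of type $\alpha$ from $g(r)$ to some $s'$ with $\mathit{src}(s')\le\mathit{src}(g(s))$.

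If $r=s$, equality of colours lets us take $s'=g(r)$. Suppose $r\ne s$. The roots of $T_d(r)$ and $T_c(g(r))$ have equally many children, so each slot of the first embeds in the corresponding slot of the second. Hence $T_d(s)$ embeds in the $(\alpha,a_s)$-slot of $T_c(g(r))$.

That slot therefore has a child $T_c(s')$ with a subtree $T_c(s'')$ such that $s''\in S(s)$. By the definition of a slot, there is a link of type $\alpha$ from $g(r)$ to $s'$. Both $s'$ and $s''$ have letter $a_s$, and $s''$ is reachable from $s'$ in the link graph. So (P2) gives $s'\le s''$. By (P1) and the choice of $g(s)$,

$$\mathit{src}(s')\le\mathit{src}(s'')\le\mathit{src}(g(s)).$$

This proves the claim.

Define $\tau^*$ by deleting positions $c+1,\dots,d$ and keeping the names of the others. Give each read $r$ that is open at $d$ the source $\mathit{src}(g(r))$. This source is at most $c$, and it is compatible because $r$ and $g(r)$ have the same letter. All other sources are unchanged.

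**Validity.** The graphs $M(\tau^*)$ and $M(\tau)$ agree on the positions up to $c$. They also agree on the positions after $d$. In $M(\tau^*)$, the edges between these two parts come from three kinds of moves:

- $\mathsf{next}$ from $c$ to $d+1$;
- $\mathsf{rf}$ from $\mathit{src}(g(r))$ to an open read $r$;
- $\mathsf{back}$ from an open read $r$ to a position $i$ with $\mathit{src}(g(r))<i\le c$.

Suppose that $M(\tau^*)$ has a flagged cycle. It must visit the past, since otherwise it would lie in $M(\tau)$. Split it at all past nodes and at all anchor nodes of $d$. Let $\pi$ fix the past nodes and send each anchor node of $d$ to the anchor node of $c$ with the same name.

We replace each piece, from $u$ to $v$ say, by a path of $M(\tau)$ from $\pi(u)$ to $\pi(v)$. The new path is flagged whenever the piece is. There are six cases.

1. *The piece is an edge within the past.* Keep it.
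2. *The piece is a $\mathsf{next}$ edge from $c$ to $d+1$.* Since $a_{d+1}=a_{c+1}$, use the same transition from $c$ to $c+1$.
3. *Both ends are anchor nodes.* The piece stays in the future, and equality of profiles supplies the path.
4. *The piece enters a read $r$ from the past by $\mathsf{rf}$ and ends at an anchor node.* Use the same transition to enter $g(r)$. Equality of colours supplies the rest of the path.
5. *The piece starts at an anchor node and returns to the past by $\mathsf{back}$ from a read $r$.* Equality of colours supplies a path to $g(r)$, in the same state. The same $\mathsf{back}$ transition leads from there to $v$.
6. *The piece leaves the past and returns without meeting an anchor.* It consists of an $\mathsf{rf}$ edge into some $r$, a link from $r$ to some $s$, and a $\mathsf{back}$ edge to a position $i>\mathit{src}(g(s))$. Enter $g(r)$ instead, and follow the link to $s'$ given by the claim. Since $\mathit{src}(s')<i\le c$, the same $\mathsf{back}$ transition leads from $s'$ to $v$.

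Together these paths form a flagged closed walk in $M(\tau)$. This contradicts the validity of $\tau$. ∎

## Appendix B. Proof of Lemma 5.4

Fix a valid trace. By Lemma 5.3, its execution is consistent. Two reads with the same letter belong to the same thread and location, and no source is late. So coherence gives (P1). We now fix a cut and prove (P2).

### B.1. Three Facts

Define ${\leadsto}=\mathsf{sb}\cup\mathsf{sb}_{\ne};\mathsf{hb}$. This relation is contained in $\mathsf{hb}$, and it is transitive. The only case of transitivity that needs checking is $a\mathrel{\mathsf{sb}}b\mathrel{\mathsf{sb}_{\ne}}b'\mathrel{\mathsf{hb}}e$. Here either $a\mathrel{\mathsf{sb}_{\ne}}b$, or $a$ and $b$ access the same location and then $a\mathrel{\mathsf{sb}_{\ne}}b'$.

An *hb-walk* is a path of the monitor that consists, apart from tests, of zero or more complete traversals of the expressions $\mathsf{sb}$ and $\mathsf{sw}$.

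**(F1)** *If $w$ is a future write and $r$ is an open read of the same location, then $(w,r)\notin\mathsf{rf}^?;\mathsf{hb}$.*

Otherwise $w$ is not late, so it is $\mathsf{mo}$-after the source of $r$. Then $r\mathrel{\mathsf{rb}}w$, contrary to coherence.

**(F2)** *The marker $\dashv$ is an anchor, and so is every open read half of an RMW.*

The letter $\dashv$ occurs once. Suppose the letter of an open read half $r$ occurred earlier in the future. The write half of that earlier RMW would be $\mathsf{sb}$-before $r$, contrary to (F1).

**(F3)** *If an hb-walk that visits no anchor leads from an open read $r$ to $e\ne r$, then $r\leadsto e$.*

If the walk traverses no $\mathsf{sw}$, then $r\mathrel{\mathsf{sb}}e$. Otherwise let $u$ be the start of its first traversal of $\mathsf{sw}$. This is a write or a fence, so $r\mathrel{\mathsf{sb}}u$. The walk visits every position from $r$ to $u$, since $\mathsf{sb}$ advances by $\mathsf{next}$ moves.

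Suppose that $u$ writes to the location of $r$. By (F1), the first future occurrence of the letter of $u$ comes after $r$. The walk then visits this anchor, which is a contradiction. Hence $r\mathrel{\mathsf{sb}_{\ne}}u\mathrel{\mathsf{hb}}e$.

### B.2. The Shape of Links

Consider a link from $r$ to $r'\ne r$. It lies in one component of $M$. The component for $\mathit{At};\mathsf{any}$ has no $\mathsf{rf}$ move, and hence no links.

By (F2), the link cannot reach the $\mathsf{back}$ move of $\mathsf{any}$. So it ends just before the $\mathsf{back}$ move that begins an occurrence of $\mathsf{rb}$.

The link starts just after an occurrence of $\mathsf{rf}$. By (F2), this is not the occurrence in $\mathsf{rf};\mathsf{rmw}$. It is thus the last $\mathsf{rf}$ of an $\mathsf{sw}$, or an $\mathsf{rf}$ directly in front of an $\mathsf{hb}$ in $C_x$ or $\mathsf{psc}_F$. In each case the link begins with an hb-walk that runs to the end of an occurrence of $\mathsf{hb}$.

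**Links for $C_x$.** Suppose the link uses the flagged transition. Its part after the last such use leads from a future write to $x$, through $\mathsf{rf}^?;\mathsf{hb}$, to the open read $r'$ of $x$. This contradicts (F1). So the link is an hb-walk, and $r\leadsto r'$ by (F3).

**Links for $K$.** Call an occurrence of $\mathsf{hb}$ *leading* if it directly follows the initial test $[\mathtt F^{\mathsf{sc}}]$ of $\mathsf{pre}$ or $\mathsf{psc}_F$. Within one traversal of $K$, an occurrence of $\mathsf{rb}$ is preceded only by $\mathsf{pre}$ or by $[\mathtt F^{\mathsf{sc}}];\mathsf{hb}$. Hence a link without flagged transitions starts in a leading $\mathsf{hb}$, and it satisfies $r\mathrel{\mathsf{hb}}r'$.

Now suppose the link takes the flagged transition at positions $b_1,\dots,b_k$, where $k\ge1$. These are SC events, and $b_j\mathrel Kb_{j+1}$ for $j<k$. At the end of the link, one of the following holds:

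- **(X1)** $b_k$ is an SC fence and $b_k\mathrel{\mathsf{hb}}r'$;
- **(X2)** $b_k=r'$ is an SC read.

At its beginning, one of the following holds:

- **(E1)** the link starts in a leading $\mathsf{hb}$;
- **(E2)** $b_1$ is an SC fence and $r\mathrel{\mathsf{hb}}b_1$;
- **(E3)** $(r,b_1)\in{\leadsto}^?;\mathsf{sb}_{\ne}$.

To see this, suppose that (E1) fails. Then the link starts inside $N$, inside $L$, inside the final $\mathsf{hb}$ of an alternative of $K$, or at the end of $\mathsf{eco}$. In each case its part up to $b_1$ is an hb-walk. If this part ends with the test $[\mathtt F^{\mathsf{sc}}]$, we have (E2). Otherwise it ends with the last $\mathsf{sb}_{\ne}$ of an $N$, followed by $[\mathtt A]$. Then (F3) gives (E3).

### B.3. Acyclicity

Edges of the link graph that come from equal letters lie in $\mathsf{sb}$. We treat the three restrictions in turn.

**Restriction (a): no SC fence.** All alternatives with SC fences were deleted from $K$, so there is no leading $\mathsf{hb}$. Every link for $K$ therefore satisfies (E3) and (X2). It lies in ${\leadsto}^?;\mathsf{sb}_{\ne};[\mathtt A];\mathsf{psc}^*$ and ends at an SC read. All other edges lie in $\leadsto$.

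A cycle must contain a link for $K$, because $\mathsf{hb}$ is acyclic. Split the cycle at the ends of these links. By transitivity of $\leadsto$, each piece lies in

$$[\mathtt A];{\leadsto}^?;\mathsf{sb}_{\ne};[\mathtt A];\mathsf{psc}^*.$$

Since ${\leadsto}^?;\mathsf{sb}_{\ne}\subseteq\mathsf{sb}\cup N\subseteq N\cup L$, each piece lies in $\mathsf{psc}^+$. This contradicts the SC axiom.

**A rank for restrictions (b) and (c).** Number the SC events by positive integers $\sigma$ that increase along $\mathsf{psc}$. For a read $r$, put

$$\varphi(r)=\max\bigl(\{0\}\cup\{\sigma(f):f\in\mathtt F^{\mathsf{sc}},\ f\mathrel{\mathsf{hb}}r\}\bigr).$$

Along an $\mathsf{hb}$ edge, $\varphi$ does not decrease and the position increases. So it suffices to show that every flagged link for $K$ lies in $\mathsf{hb}$ or strictly increases $\varphi$.

For every such link, $\varphi(r)<\sigma(b_1)$. Indeed, let $f$ be an SC fence with $f\mathrel{\mathsf{hb}}r$. Under (E1), the leading $\mathsf{hb}$ can be started at $f$, so $f\mathrel Kb_1$. Under (E2), $f\mathrel{\mathsf{psc}_F}b_1$. Under (E3), $(f,b_1)\in\mathsf{pre};N;\mathsf{post}$. In each case $\sigma(f)<\sigma(b_1)$.

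**Restriction (b): no SC load.** Every SC read belongs to an RMW, so (F2) excludes (X2). By (X1),

$$\varphi(r')\ge\sigma(b_k)\ge\sigma(b_1)>\varphi(r).$$

**Restriction (c): no SC write.** Each $b_j$ is a fence or a read. A traversal of $K$ that ends at a read uses neither $D$ nor $\mathsf{psc}_F$, and so lies in $\mathsf{hb}$. For the same reason, $r\mathrel{\mathsf{hb}^?}b_1$ if $b_1$ is a read.

If no $b_j$ is a fence, it follows that $r\mathrel{\mathsf{hb}}r'$. Otherwise, let $b_j$ be the last fence among them. Then $b_j\mathrel{\mathsf{hb}}r'$, and $\varphi(r')\ge\sigma(b_j)\ge\sigma(b_1)>\varphi(r)$.

The link graph is therefore acyclic under each restriction. ∎

## Appendix C. Proof of Lemma 6.4

Let $k_1,\dots,k_n$ be a solution. We first treat the program with SC stores. Take $m=n$ and $\ell=n+1$. Let $r_i$ read from $w_i$, let $e_i$ read from $z_{i-1}$, and let $d_i$ read from $y_{i-1}$. The helper copies every symbol once, and the receiver reads every copy once. The values match because the sequence is a solution. Let $\mathsf{mo}$ follow $\mathsf{sb}$. Atomicity is vacuous.

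**No-thin-air.** List the initial writes, the sender, the copying phase, and $y_1,r_0$. Then, for $i=1,\dots,n+1$, list $z_i,d_i$ and round $i$ of the receiver. End with $e_{n+2}$. All edges of $\mathsf{sb}$, $\mathsf{rf}$ and $\mathsf{mo}$ point forward in this list.

**Happens-before.** Only the sender has fences, and it has no reads. The only acquire reads are the $r_i$ and the $d_i$. Therefore

$$\mathsf{hb}=\bigl(\mathsf{sb}\cup\{(w_i,r_i)\}_i\cup\{(y_{i-1},d_i)\}_i\bigr)^+.$$

Between threads, $\mathsf{hb}$ leads only from the sender to the receiver and on to the helper. No event of another thread happens before an event of the copying phase.

**Coherence.** By the list above, a violation must use $\mathsf{rb}$. It has the form $r\mathrel{\mathsf{rb}}w$ with $(w,r)\in\mathsf{rf}^?;\mathsf{hb}$. Each location has one reading thread, whose sources increase, so the $\mathsf{rf}$ step cannot occur. Thus $w\mathrel{\mathsf{hb}}r$.

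But $w_j\mathrel{\mathsf{hb}}r_i$ only if $j\le i$, and $y_j\mathrel{\mathsf{hb}}d_i$ only if $j\le i-1$. On the other locations, no non-initial write happens before a read. So there is no violation.

**SC.** Order the SC events in blocks

$$z_i,\ d_i,\ y_i,\ r_{i-1},\ w_i,\ f_i\qquad(i=1,\dots,n+2),$$

omitting events that do not exist. This order contains $\mathsf{sb}$ between SC events, as well as the pairs $(w_i,r_i)$ and $(y_{i-1},d_i)$ with non-initial writes. So it contains $\mathsf{hb}$ between SC events. It also contains $\mathsf{rb}$ between SC accesses, since $r_{i-1}$ precedes $w_i$ and $d_i$ precedes $y_i$.

Recall that $\mathsf{mo}\subseteq\mathsf{hb}$. Consider a $\mathsf{psc}$ edge from $a$ to $b$ that is not covered so far. It has a fence as an endpoint and has the form

$$a\mathrel{\mathsf{hb}^?}e\mathrel{\mathsf{eco}}e'\mathrel{\mathsf{hb}^?}b,\qquad(e,e')\notin\mathsf{hb}.$$

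- Suppose $b$ is a fence. Then $e'$ is a write of the sender, so $e\mathrel{\mathsf{rb}}e'$. Reads of the copying phase are not SC and do not happen after any SC event. Hence $e=r_i$ and $e'=w_j$ for some $i<j$. Both are SC accesses, and $a$ precedes $b$ by transitivity.
- Suppose $b$ is an access. Then $a=f_i$ for some $i$, and $e\mathrel{\mathsf{rb}}b$. If $e$ is SC, transitivity applies again. Otherwise $e=e_j$ and $b=z_{j'}$ with $j'\ge j$. The relation $f_i\mathrel{\mathsf{hb}}e_j$ forces $j\ge i+1$, so $b$ lies in a later block than $a$.

Thus $\mathsf{psc}$ is acyclic.

**The RMW variant.** Let each new read half read from the immediate $\mathsf{mo}$-predecessor of its write half. Then atomicity holds. All new $\mathsf{rf}$ and $\mathsf{rb}$ edges lie in $\mathsf{sb}$. Release sequences still stay within one thread, so the formula for $\mathsf{hb}$ is unchanged.

Place each new read immediately before its write half, both in the list and in the blocks. In the checks of coherence and SC, every new $\mathsf{rf}$ or $\mathsf{rb}$ edge can be absorbed into the adjacent $\mathsf{hb}$ part. What remains is one of the cases treated above. ∎
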